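\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand\X{{\mathcal X}}

\title{A short proof of the structure of typical graphs without a given induced even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph which can be split into a stable set and the complement of a graph of girth at least five has no induced cycle of length six. Reed proved that almost every graph with no induced six-cycle arises in this way, and gave corresponding descriptions for all longer even cycles. (For lengths at least twelve these were proved independently by Kim, K\"uhn, Osthus and Townsend.) We give one short proof of all of these theorems. After a standard application of the regularity lemma, it uses only elementary counting.
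\end{abstract}

\section{An Overview}

A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$. We count labelled graphs on $V_n=\{1,\dots,n\}$. A statement holds for {\em almost every} $H$-free graph if the proportion for which it fails tends to zero as $n$ grows.

For many $H$, a typical $H$-free graph has a vertex partition which makes the absence of $H$ evident. The first such result is due to Erd\H os, Kleitman and Rothschild \cite{EKR}: typical triangle-free graphs are bipartite. Pr\"omel and Steger found the right partitions for $C_4$ \cite{PS91} and $C_5$ \cite{PSBerge}, Balogh and Butterfield \cite{BB} for longer odd cycles, and Reed and Yuditsky \cite{RY} for trees. Norin and Yuditsky \cite{NY2} showed that the pattern does not extend to every $H$.

The remaining cycles were settled by Reed \cite{Reed}, who proved the following four theorems.\footnote{An earlier version of that work is cited in \cite{NY1,NY2} as joint with Scott.} We count $K_1$ and $K_2$ as stars.

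\begin{theorem}\label{C6.thm}
For almost every $C_6$-free graph $G$, there is a stable set whose deletion from $G$ leaves the complement of a graph of girth at least five.
\end{theorem}

\begin{theorem}\label{C2l.thm}
Let $l>5$. For almost every $C_{2l}$-free graph $G$, there are $l-2$ cliques whose deletion from $G$ leaves the complement of a graph in which each component is a star or a triangle.
\end{theorem}

\begin{theorem}\label{C8.thm}
For almost every $C_8$-free graph $G$, there are two cliques whose deletion from $G$ leaves the complement of a graph in which each component is the join of a clique and a stable set.
\end{theorem}

\begin{theorem}\label{C10.thm}
For almost every $C_{10}$-free graph $G$, there are three cliques whose deletion from $G$ leaves the complement of a graph in which each component is a star or a clique.
\end{theorem}

We prove these together. Fix $l\ge3$ and set $r=l-1$. Write $P_k$ for the path, and $E_k$ for the edgeless graph, on $k$ vertices.
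\begin{itemize}
\item If $l=3$, the {\em obstructions} are $E_3$ and $2K_2$, and a set of vertices is {\em plain} if it is stable.
\item If $l>3$, the {\em obstructions} are the four-vertex graphs which are disjoint unions of at most $l-2$ paths, and a set of vertices is {\em plain} if it is a clique.
\end{itemize}
A partition $(X_1,\dots,X_r)$ of $V(G)$ is {\em witnessing} if $G[X_1]$ is obstruction-free and $X_2,\dots,X_r$ are plain. A graph is {\em good} if it has a witnessing partition. By Claim \ref{structure} below, good graphs are $C_{2l}$-free and the next theorem implies the other four.

\begin{theorem}\label{main}
For every $l\ge 3$, the proportion of $C_{2l}$-free graphs on $V_n$ which are not good is at most $2^{-\Omega(n^{0.95})}$.
\end{theorem}

Reed starts from a strengthening of the structure theorem of Alon, Balogh, Bollob\'as and Morris \cite{ABBM}. He classifies the competing kinds of partition and removes several successive families of vertex sets with atypical neighbourhoods. He also needs results of Morris and Saxton on graphs of girth five, two switching arguments for such graphs, and the asymptotics of the Bell numbers. Kim, K\"uhn, Osthus and Townsend \cite{KKOT} proved Theorem \ref{C2l.thm} independently, using hypergraph containers, removal lemmas, and an induction which treats three classes of bad graphs. We use none of these. The general theorem of \cite{NY1} on apex-free families does not apply here, since $r$ cliques and one further vertex cannot cover $C_{2l}$.

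We do keep Reed's overall plan. We fix a partition, choose the edges inside the parts before those between them, rule out vertices which fit into no part, and compare with the good graphs one partition at a time. Two changes account for most of the saving. First, we never study atypical sets of vertices. One packing lemma (Lemma \ref{packing}) shows directly that each unwanted subgraph inside a part reduces the number of choices between the parts. Second, we ask very little of the part $X_1$ (Claim \ref{key}). Crude counts give what is needed, and from that point the proof is the same for all $l$. Other debts are noted where they occur.

Apart from Ramsey's theorem and the Chernoff bound, we use the following four facts. Here $t$ is the maximum number of edges of an $r$-partite graph on $V_n$.
\begin{itemize}
\item {\em The regularity lemma} \cite{Sz}. For each $\zeta>0$ there is an $M$ such that every large graph has a partition into $k$ clusters, with $1/\zeta\le k\le M$ and sizes differing by at most one, in which all but $\zeta k^2$ pairs of clusters are regular. A pair $(U,U')$ is {\em regular} if the edge density between any subsets of $U$ and $U'$ of relative size at least $\zeta$ is within $\zeta$ of the density between $U$ and $U'$.
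\item {\em Stability for Tur\'an's theorem} \cite[Theorem 1]{Fu}. A $K_{r+1}$-free graph on $V_n$ with at least $t-x$ edges can be made $r$-partite by deleting at most $x$ edges.
\item {\em The Sauer--Shelah lemma} \cite{Sa}. A family of more than $(h+1)^{d-1}$ subsets of a set of size at most $h$ {\em shatters} some set $D$ of size $d$. That is, every subset of $D$ is the intersection of $D$ with a member of the family.
\item {\em Seinsche's theorem} \cite{Se}. A $P_4$-free graph with at least two vertices is disconnected or has a disconnected complement.
\end{itemize}
Throughout, $n$ is large, logarithms have base two, and we ignore rounding where it does not matter.

\section{The Obstructions, and the Graphs Which Avoid Them}

\subsection{Partitions of the Cycle}

We say that $C_{2l}$ can be partitioned into some given graphs and $h$ {\em arbitrary pairs} if, for every $j$ with $0\le j\le h$, it can be partitioned into induced copies of those graphs, $j$ non-edges and $h-j$ edges.

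\begin{claim}\label{cycle}
\begin{enumerate}
\item[(a)] $C_{2l}$ can be partitioned into $l$ arbitrary pairs.
\item[(b)] $C_6$ can be partitioned into $P_4$ and an edge, and also into either obstruction and a stable set.
\item[(c)] For $l>3$, $C_{2l}$ can be partitioned into any obstruction and $l-2$ arbitrary pairs.
\item[(d)] For $l>3$, $C_{2l}$ can be partitioned into $P_6$ and $l-3$ edges. It can also be partitioned into $J$, $J'$ and $l-3$ arbitrary pairs, where $(J,J')$ is any of $(P_3,P_3)$, $(P_3,\overline{P_3})$, $(E_3,\overline{P_3})$ and $(E_3,E_3)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $L$ be a disjoint union of $p$ paths with $2l-2h$ vertices in all, where $1\le p\le h$. We show that $C_{2l}$ can be partitioned into $L$, $j$ non-edges and $h-j$ edges, unless $j=h=1$. Lay the paths around the cycle, separated by $p$ nonempty gaps. We may choose the sizes of the gaps freely, provided they sum to $2h$.

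If $j\ne1$, make every gap even and cut the gaps into $h$ edges. For $j\ge2$, list the vertices of $j$ of these edges in cyclic order as $z_1,\dots,z_{2j}$, and replace these edges by the non-edges $z_iz_{i+j}$. If $j=1$ and $p\ge2$, make exactly two gaps odd and pair an end of one with an end of the other. If $j=p=1$, pair the two ends of the gap, which has $2h\ge4$ vertices. In both of these cases the rest of the gaps can be cut into edges.

Taking $L$ to be $P_2$ or $E_2$ gives (a), and taking it to be an obstruction gives (c). For (b), number the vertices consecutively and use $1234|56$, $135|246$ and $1245|36$. For (d), take $L=P_6$, which splits as $123|456$, $234|156$, $136|245$ and $135|246$. This leaves only the case in which $l=4$ and the pair is a non-edge. There we use $123|567|48$, $123|457|68$, $137|256|48$ and $136|257|48$.
\end{proof}

The following observations appear in \cite{Reed} and, for $l>3$, in \cite{KKOT}.

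\begin{claim}\label{structure}
Every good graph is $C_{2l}$-free. The complement $F$ of an obstruction-free graph has the form given in whichever of Theorems \ref{C6.thm}--\ref{C10.thm} concerns $C_{2l}$.
\end{claim}

\begin{proof}
Let $l=3$. Deleting a stable set from $C_6$ leaves either $2K_2$ or a graph containing $E_3$. The complements of the obstructions are $C_3$ and $C_4$, so $F$ has girth at least five.

Let $l>3$. Deleting between one and $l-2$ nonempty cliques from $C_{2l}$ leaves at most $l-2$ paths with at least four vertices in all. Repeatedly deleting an end of a path, we arrive at an obstruction. The whole cycle contains the obstruction $P_4$. So in all cases good graphs are $C_{2l}$-free.

For $l>3$ the graphs $P_4$, $P_3\cup K_1$ and $2K_2$ are obstructions. So $F$ has no induced $P_4$, paw (a triangle with a pendant edge) or $C_4$. By Seinsche's theorem, a component of $F$ with at least two vertices is the join of two or more graphs with connected complements. Each of these graphs is edgeless, as otherwise it contains an induced $\overline{P_3}$, which forms a paw with a vertex of another. At most one of them has two or more vertices, as there is no induced $C_4$. So the component is the join of a clique and a stable set. If $l\ge5$, then $K_4$ minus an edge is also excluded, so the component is a star or a clique. If $l\ge6$, then $K_4$ is excluded too.
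\end{proof}

\subsection{Growth Rates}

Let $\phi(k)$ be the number of obstruction-free graphs on $k$ labelled vertices. This is nondecreasing, since adding a vertex adjacent to all others creates no obstruction. By Seinsche's theorem, a $P_4$-free graph is built from its vertices by disjoint unions and joins. So there are $2^{O(n\log n)}$ such graphs on subsets of $V_n$.

\begin{claim}\label{growth3}
Let $l=3$. Then $\phi(k)\ge2^{\Omega(k^{3/2})}$ and $\phi(k+k')\ge\phi(k)\phi(k')$. Furthermore, in a graph of girth at least five on a subset of $V_n$, the edges meeting a given set $K$ can be chosen in $2^{O((n+|K|\sqrt n)\log n)}$ ways.
\end{claim}

\begin{proof}
Here $\phi$ counts graphs of girth at least five. The first two bounds come from subgraphs of the incidence graph of a projective plane, and from disjoint unions. For the last we use the familiar count of K\H ov\'ari, S\'os and Tur\'an. If $v$ has $d_v$ neighbours in $K$, then $\sum_v\binom{d_v}2\le\binom{|K|}2$. By Cauchy--Schwarz, $\sum_vd_v\le n+|K|\sqrt n$. Each edge is one of fewer than $n^2$ pairs.
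\end{proof}

\begin{claim}\label{growth4}
Let $l>3$. Then $\phi(k)\ge k^{k-o(k)}$. Furthermore, let $X\subseteq V_n$ and $3\le s\le n$. There are at most
$$8^n\,n^{p+q/2}\,(n/s)^{|X|-p-q}$$
obstruction-free graphs on $X$ whose complement has $p$ vertices in components of size between $3$ and $s$, and $q$ vertices in components of size two.
\end{claim}

\begin{proof}
The complement of a disjoint union of stars is obstruction-free. Fixing $k/\log k$ centres and letting every other vertex choose one gives the lower bound.

For the upper bound, record for each vertex whether its component has size one, two, between $3$ and $s$, or more than $s$. Record also whether it lies in the clique or the stable set of that component. This can be done in at most $8^n$ ways. It remains to divide the vertices of the last three kinds into components. This can be done in at most $n^{q/2}$, $n^p$ and $(n/s)^{|X|-p-q}$ ways respectively, since fewer than $n/s$ components have more than $s$ vertices.
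\end{proof}

\section{Counting Completions and Counting Good Graphs}

From now on a {\em partition} is an ordered partition $\X=(X_1,\dots,X_r)$ of $V_n$. It is {\em balanced} if every part has at least $\frac n{2r}$ vertices. Let $m(\X)$ be the number of pairs of vertices in different parts. Then $\X$ is witnessing for exactly
$$W(\X)=2^{m(\X)}\phi(|X_1|)$$
graphs. Let $g$ be the number of good graphs on $V_n$, so that $g\ge W(\X)$ for every $\X$, and $g\ge2^t$. A family of graphs is {\em negligible} if it has at most $2^{-\omega(n)}g$ members. We may {\em discard} a bounded number of negligible families.

Suppose that some pairs of vertices have been {\em decided}, that is, declared to be edges or non-edges, and the others are {\em open}. A {\em completion} is a graph obtained by deciding the open pairs. The main example is the {\em interior} of a graph $G$ with respect to $\X$. This consists of $\X$ and the graphs $G[X_i]$, with all other pairs open. A set of vertices is {\em risky} if its open pairs can be decided so that it contains an induced $C_{2l}$.

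The next lemma is a flexible form of the argument with edge-disjoint cliques used in \cite{LRSTT,Reed}.

\begin{lemma}\label{packing}
Let $T$ be a random set which is always risky and has at most $8l$ vertices. Suppose that each open pair lies in $T$ with probability at most $1/N$. Then the proportion of completions which are $C_{2l}$-free is at most $2^{-\kappa N}$, where $\kappa>0$ depends only on $l$.
\end{lemma}

\begin{proof}
We can assume that every value of $T$ contains an open pair, as otherwise no completion is $C_{2l}$-free. Let $h=\binom{8l}2$. Take a maximal family of values of $T$, no two of which share an open pair, and let it have $k$ members. Every value of $T$ contains one of the at most $kh$ open pairs in these sets, so $kh/N\ge1$. In a uniformly random completion, each of the $k$ sets contains an induced $C_{2l}$ with probability at least $2^{-h}$, and these events are independent. So the proportion is at most $(1-2^{-h})^{N/h}$.
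\end{proof}

Say that a random set has {\em spread $a$} if it contains each vertex with probability $O(1/a)$. A random member of a family of $a$ disjoint sets has spread $a$. So does a random subset, of bounded size, of a set of size $a$. In all but one of our applications, $T$ is the union of independent random sets $T_i\subseteq X_i$ and possibly a fixed set which meets no open pair. Open pairs always join different parts. So if $T_i$ has spread $a_i$, we can take
$$N=\Omega\Big(\min_{i\ne j}a_ia_j\Big).$$

As in \cite{Reed}, we need to know that counting good graphs one partition at a time does not overcount them by much.

\begin{claim}\label{overcount}
The sum of $W(\X)$ over all balanced partitions is $O(g)$.
\end{claim}

\begin{proof}
Given $G$, let $G^*$ be the graph in which $u$ and $v$ are adjacent if fewer than $\frac n2-\frac n{8r}$ other vertices are adjacent in $G$ to exactly one of them. Fix a balanced $\X$, and choose $G$ uniformly among the graphs for which $\X$ is witnessing. If $u$ and $v$ are in different parts, the number of such vertices is binomial with mean $\frac n2-1$. If both are in $X_j$ for some $j\ge2$, it is binomial with mean at most $\frac n2-\frac n{4r}$. By the Chernoff bound, for at least $W(\X)/2$ choices of $G$, each of $X_2,\dots,X_r$ is a component of $G^*$. Since $G^*$ has at most $2r$ components of size at least $\frac n{2r}$, each $G$ arises in this way from at most $(2r)^r$ partitions.
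\end{proof}

\section{A First Partition}

We begin with a standard use of the regularity lemma, which goes back to \cite{EFR,PS92}.

\begin{claim}\label{rough}
For every $\eta>0$ there is a list of at most $2^{\eta n^2}$ interiors, with all parts of size at least $\frac nr-\eta n$, such that all but a negligible family of $C_{2l}$-free graphs are completions of interiors on the list.
\end{claim}

\begin{proof}
Choose $\theta,\xi,\zeta>0$ in this order, each sufficiently small in terms of $\eta$, $l$ and the previous ones. Apply the regularity lemma to a $C_{2l}$-free graph $G$. Call a pair of clusters {\em grey} if it is regular and has density in $[\xi,1-\xi]$.

Suppose that $l$ clusters $U_1,\dots,U_l$ are pairwise grey. By Claim \ref{cycle}(a), we can partition $C_{2l}$ into $l$ pairs so that the $i$th is an edge precisely when at least half of the pairs in $U_i$ are edges. Map the vertices of the $i$th pair into $U_i$, making all choices uniformly and independently. The indicator that we obtain an induced copy of $C_{2l}$ is a product with one factor for each two vertices of the cycle. This factor records that their images are distinct and have the right adjacency. The $l$ factors within clusters are independent, and each has mean at least $1/3$.

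Replace the other factors by their means, which are at least $\xi$, one at a time. Consider the step for the images $x$ and $y$. When all other images are fixed, the product of the remaining factors has the form $f(x)f'(y)$, where $f$ and $f'$ take values in $[0,1]$. So, by regularity, this step changes the expectation by at most $\zeta$. We therefore obtain an induced $C_{2l}$ with probability at least $3^{-l}\xi^{2l^2}-2l^2\zeta>0$, a contradiction.

So the graph $\Gamma$ on $V_n$, in which two vertices are adjacent if their clusters form a grey pair, is $K_{r+1}$-free. There are $2^{O(n)}$ ways to choose the clusters and to label each pair of them as grey, irregular, of density below $\xi$, or of density above $1-\xi$. Having done so, we know $G$ outside $\Gamma$ up to changing $O(\xi n^2)$ pairs. Hence there are at most $2^{\theta n^2}$ choices for $\Gamma$ and $E(G)\setminus E(\Gamma)$ together.

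The graphs with $e(\Gamma)<t-2\theta n^2$ thus number at most $2^{t-\theta n^2}$, and we discard them. For every other $\Gamma$, use stability to fix a partition $\X$ with at most $2\theta n^2$ edges of $\Gamma$ inside its parts. This gives at most $2^{3\theta n^2}$ interiors. Finally, $m(\X)\ge t-4\theta n^2$, so every part has size $\frac nr+O(\sqrt\theta n)$.
\end{proof}

We say that $u$ and $v$ are {\em $\epsilon$-close on $X$} if $|(N(u)\triangle N(v))\cap X|\le\epsilon n$. The idea of describing all neighbourhoods by means of a bounded set of vertices comes from \cite{ABBM}, and is also central in \cite{Reed}. We prove directly the version we need. The sampling argument at the start of the proof is Dudley's \cite{Du}.

\begin{claim}\label{tame}
For every $\epsilon$ with $0<\epsilon<\frac1{10r}$ there is a $b$ such that all but a negligible family of $C_{2l}$-free graphs have a partition, and a set $B$ of at most $b$ vertices, satisfying:
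\begin{enumerate}
\item[(a)] every part has at least $\frac nr-\epsilon n$ vertices, and
\item[(b)] every vertex is $\epsilon$-close on its own part to some vertex of $B$.
\end{enumerate}
\end{claim}

\begin{proof}
Call a set {\em homogeneous} if it is a clique or a stable set. Choose $d$ so that every graph on $d$ vertices has a homogeneous set of size eight. If $k$ is large enough, then any $k$ subsets of $V_n$ which pairwise differ in at least $\epsilon n/4$ elements shatter a set of size $d$. Indeed, a random sample of $h=\lceil8\epsilon^{-1}\ln k\rceil$ elements fails to distinguish two given sets with probability at most $k^{-2}$. So some sample distinguishes them all, and the Sauer--Shelah lemma applies since $k>(h+1)^{d-1}$.

Fix such a $k$ and set $\delta=\epsilon/(32k^2)$. Choose $b$ so that every $r$-colouring of the edges of $K_b$ has a monochromatic $K_k$. Apply Claim \ref{rough} with $\eta$ much smaller still. We may then discard any family containing at most a $2^{-\Omega(n^2)}$ proportion of the completions of each listed interior, provided the implied constant is independent of $\eta$.

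Say that $u$ and $v$ {\em split} a homogeneous set $S$ of eight other vertices if each subset of $\{u,v\}$ is the neighbourhood in $\{u,v\}$ of two vertices of $S$. Fix an interior, two vertices $u$ and $v$, and the edges meeting them. Suppose that $u$ and $v$ split $\delta n$ disjoint subsets of every part. By Claim \ref{cycle}(a), the union of $\{u,v\}$ with one of these subsets from each part is risky. So Lemma \ref{packing} applies with $N=\Omega(\delta^2n^2)$, and we discard the graphs with such a pair. In a remaining graph, we can colour each pair $\{u,v\}$ with an index $i$ so that some $8\delta n$ vertices meet every subset of $X_i$ split by $u$ and $v$.

Let $B$ be a maximal set of vertices no two of which are $\frac\epsilon2$-close on any part. Suppose that $|B|\ge b$. Then $B$ has a subset $B'$ of size $k$ whose pairs all have one colour $i$. Deleting at most $8\delta n\binom k2+k\le\epsilon n/4$ vertices from $X_i$, we obtain a set $X$ disjoint from $B'$, no subset of which is split by a pair from $B'$. The sets $N(v)\cap X$ with $v\in B'$ pairwise differ in at least $\epsilon n/4$ elements. So they shatter a set of size $d$, and hence a homogeneous set $\{s_1,\dots,s_8\}\subseteq X$. Vertices of $B'$ whose neighbourhoods in this set are $\{s_1,s_2,s_3,s_4\}$ and $\{s_1,s_2,s_5,s_6\}$ split it, a contradiction. Thus $|B|<b$.

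By maximality, every vertex is $\frac\epsilon2$-close on some part to a vertex of $B$. Let $Z$ be the set of vertices for which this cannot be their own part. If $|Z|\ge\epsilon n/2$, then there are $i\ne j$, a vertex $w$, and $\epsilon n/(2br^2)$ other vertices in $X_i$, all $\frac\epsilon2$-close to $w$ on $X_j$. There are $2^{O(n)}$ choices for these. In a random completion, given the edges meeting $w$, the chosen vertices are close to $w$ independently, each with probability $2^{-\Omega(n)}$ by the Chernoff bound. So we can discard the graphs with $|Z|\ge\epsilon n/2$. In the others, move each vertex of $Z$ to a part on which it is $\frac\epsilon2$-close to a vertex of $B$. The new partition satisfies (a) and (b).
\end{proof}

\section{A Stronger Partition}

\subsection{Deleting the Dangerous Sets}

Consider an interior whose partition is balanced. If $l>3$, a {\em dangerous set} is a subset of a part which induces an obstruction. If $l=3$, call a part {\em sparse} if it does not contain $n/10$ disjoint edges. Such a part contains a stable set of size $n/20$. A subset of one part is then {\em dangerous} if it induces an obstruction and the other part is sparse, or if it induces $P_4$ and the other part is not sparse.

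\begin{claim}\label{danger}
There is a $c>0$, depending only on $l$, such that if an interior with a balanced partition has $a$ disjoint dangerous sets, then at most a $2^{-can}$ proportion of its completions are $C_{2l}$-free.
\end{claim}

\begin{proof}
We can assume $a\ge1$. Some part contains at least $a/r$ of the sets, and we choose one of these at random. If $l>3$, add a random pair of vertices from each other part. If $l=3$ and the other part is sparse, add three random vertices of a stable set of size $n/20$ in that part. If it is not sparse, add a random one of $n/10$ disjoint edges in it. The result is risky by Claim \ref{cycle}(b) and (c), and Lemma \ref{packing} applies with $N=\Omega(an)$.
\end{proof}

For the rest of the paper, fix $\epsilon<\frac1{10r}$ so small that $V_n$ has at most $2^{cn/20}$ subsets of size at most $2\epsilon n$. Implied constants may now depend on $\epsilon$. Discard the exceptions to Claim \ref{tame}, and give each remaining $C_{2l}$-free graph a partition as in that claim. In each resulting interior, choose a maximal family of disjoint dangerous sets, and let $A$ be their union. The {\em core} consists of the graphs $G[X_i\setminus A]$.

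Given the partition and the core, we know $A$. We can recover the interior by specifying the neighbourhoods of the vertices of $B$ and then, for each vertex of $A$, a vertex of $B$ and at most $\epsilon n$ corrections. This can be done in $2^{O(n)+c|A|n/20}$ ways. Each such interior has at least $|A|/4$ disjoint dangerous sets. So, by Claim \ref{danger}, the number of our graphs with a given partition $\X$ and a given core is at most
\begin{equation}\label{percore}
2^{m(\X)+O(n)-c|A|n/5}.
\end{equation}

Set $\lambda=\sqrt n\log n$ if $l=3$, and $\lambda=\log n$ if $l>3$. Each graph in a core is $P_4$-free or, if $l=3$, possibly the complement of a graph of girth at least five. So, by Claim \ref{growth3}, there are $2^{O(\lambda n)}$ choices for the partition and the core. By \eqref{percore}, we can discard the graphs with $|A|>C\lambda$ for a suitable constant $C$. The remaining graphs have $|A|=O(\lambda)$, and hence only $2^{O(\lambda n)}$ interiors between them. This gives two ways to discard more of them.
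\begin{enumerate}
\item[(D1)] If for each $\X$ we list at most $2^{-\omega(n)}\phi(|X_1|)$ cores, then the graphs whose core is listed form a negligible family.
\item[(D2)] A family is negligible if, for each interior, its members with that interior are at most a $2^{-\omega(\lambda n)}$ proportion of the completions.
\end{enumerate}
The first follows from \eqref{percore}, since $W(\X)\le g$ and there are $r^n$ partitions. The second holds since an interior has at most $2^t\le g$ completions.

A {\em probe} is a set of four vertices which, if $l=3$, induces $P_4$, and if $l>3$, contains both an induced $P_3$ and an induced $\overline{P_3}$ or $E_3$. The next claim contains everything we need to know about $X_1$.

\begin{claim}\label{key}
After discarding a negligible family, we can order the parts of each remaining graph so that:
\begin{enumerate}
\item[(a)] $G[X_1\setminus A]$ is obstruction-free,
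\item[(b)] $X_1$ contains $n^{0.95}$ disjoint probes, and
\item[(c)] for every $u\in V_n$ with more than $\epsilon n$ nonneighbours in $X_1$, there are $n^{0.95}$ disjoint sets $S\subseteq X_1\setminus\{u\}$ such that $S\cup\{u\}$ induces an obstruction.
\end{enumerate}
\end{claim}

\subsection{The Proof of Claim \ref{key}: $l=3$}

We first count the possibilities for $G[X_i\setminus A]$ which do not contain $n^{0.95}$ disjoint probes. Such a graph becomes $P_4$-free on deleting a set $K$ of at most $4n^{0.95}$ vertices. If it is not already $P_4$-free, its complement has girth at least five. So, by Claim \ref{growth3}, there are $2^{o(n^{3/2})}$ possibilities. Since $\phi(|X_1|)\ge2^{\Omega(n^{3/2})}$, (D1) lets us discard the cores in which both graphs are of this kind.

Order the parts so that $X_1\setminus A$ contains $n^{0.95}$ disjoint probes, which gives (b). These probes are not dangerous, so $X_2$ is sparse, and (a) follows. Stable sets in $X_1$ now have at most $|A|+2$ vertices. So $X_1$ is not sparse, $G[X_2\setminus A]$ is $P_4$-free, and there are only $2^{O(n\log n)}$ choices for this graph.

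Suppose that (c) fails for $u$. Let $K$ consist of $u$ and the vertices in a maximal family of disjoint sets $S$ as in (c), so that $|K|=O(n^{0.95})$. Let $X=X_1\setminus(A\cup K)$, and let $U$ be a set of $\epsilon n/2$ nonneighbours of $u$ in $X$. Let $F$ be the complement of $G[X_1\setminus A]$. Since $G[X\cup\{u\}]$ is obstruction-free, its complement has no four-cycle through $u$. So in $F$, no vertex of $X$ has two neighbours in $U$.

We can therefore specify $F$ by giving $A$, $K$ and $U$, the edges meeting $K$, the neighbour in $U$ (if any) of each vertex of $X$, and $F[X\setminus U]$. By Claim \ref{growth3}, the number of cores which arise in this way is at most
$$2^{o(n^{3/2})}\phi(|X_1|-\epsilon n/2)\le2^{o(n^{3/2})}\frac{\phi(|X_1|)}{\phi(\epsilon n/2)}\le2^{-\Omega(n^{3/2})}\phi(|X_1|).$$
We discard them by (D1). \qed

\subsection{The Proof of Claim \ref{key}: $l>3$}

Here (a) holds for any order of the parts. Let $F_i$ be the complement of $G[X_i\setminus A]$. Let $Y_i$ be the set of vertices in components of $F_i$ of size between $2$ and $n/\log^4n$. Call $X_i$ {\em heavy} if $|Y_i|\ge n/\log n$. We first discard the graphs with two heavy parts.

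Consider an interior in which, say, $X_1$ and $X_2$ are heavy. In each component of $F_1[Y_1]$ or $F_2[Y_2]$ with at least three vertices, choose a {\em hub} which is adjacent, in that component, to all its other vertices. This is possible by Claim \ref{structure}. Decide the pairs between the hubs of $X_1$ and the hubs of $X_2$ in any way. We form a random set $T$ as follows.
\begin{itemize}
\item For $i=1,2$, choose a random non-hub $x_i\in Y_i$. Let $y_i$ be the hub of its component, or the other vertex if the component has size two. Let $w_i$ be a random non-hub of $Y_i$ outside this component. Then $x_iw_iy_i$ is an induced path of $G$.
\item If $y_1$ is a hub, add a random third vertex $x_1'$ of its component.
\item Add a random triple of vertices from each of $X_3,\dots,X_r$.
\end{itemize}
A non-hub lies in $T$ with probability $O(\frac{\log n}n)$, and a hub with probability $O(\log^{-3}n)$. The choices in different parts are independent, and no open pair consists of two hubs. So an open pair lies in $T$ with probability $O(\frac1{n\log^2n})$.

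We use Claim \ref{cycle}(d) to check that $T$ is risky. The only pair in $T$ between different parts which may have been decided is $y_1y_2$.
\begin{itemize}
\item If $y_1$ is not a hub, then $y_1y_2$ is open. We use the two paths and a pair from each triple.
\item If $y_1$ is a hub and one of the triples is stable, we use that triple, the set $\{y_1,x_1,x_1'\}$ (which induces $\overline{P_3}$ or $E_3$), the pair $x_2w_2$, and a pair from each other triple.
\item Otherwise every triple contains an edge. We link the two paths into an induced $P_6$, by $y_1y_2$ if this has been declared an edge, and by $x_1x_2$ if not. We use this $P_6$ and an edge from each triple.
\end{itemize}
So Lemma \ref{packing} applies with $N=\Omega(n\log^2n)$, and (D2) lets us discard these graphs.

Order the parts so that none of $X_2,\dots,X_r$ is heavy. By Claim \ref{growth4} with $s=n/\log^4n$, there are $n^{o(n)}$ choices for $A$ and $F_2,\dots,F_r$. Call a component of $F_1$ {\em small} if its size is between $3$ and $n^{0.01}$. By Claim \ref{growth4} with $s=n^{0.01}$, the number of cores in which the small components cover $p$ vertices is at most $n^{0.99|X_1|+0.01p+o(n)}$. Since $\phi(|X_1|)\ge n^{|X_1|-o(n)}$, (D1) lets us assume that they cover all but $\epsilon n/2$ vertices of $X_1$.

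There are then $\Omega(n^{0.99})$ small components, and we group them in twos. Three vertices which are connected in one component, together with a vertex of the other, form a probe. This gives (b).

If $u$ is as in (c), then $\Omega(n^{0.99})$ small components avoid $u$ and contain a nonneighbour of $u$. Again we group them in twos. Take a nonneighbour $x$ of $u$ in the first component, a vertex $y$ adjacent to $x$ in $F_1$, and a nonneighbour $z$ of $u$ in the second component. Then $xzy$ is an induced path of $G$ in which $u$ is adjacent to at most $y$. So $\{u,x,y,z\}$ induces $P_4$ or $P_3\cup K_1$, and both are obstructions. This gives (c). \qed

\section{Typical $C_{2l}$-free Graphs}

A {\em defect} is a pair of vertices which lies within one of $X_2,\dots,X_r$ and is not plain. Thus a partition is witnessing precisely when there is no defect and $G[X_1]$ is obstruction-free.

\begin{claim}\label{defect}
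Suppose that an interior has a balanced partition, $n^{0.95}/2$ disjoint probes in $X_1$, and $k$ disjoint defects. Then at most a $2^{-\Omega(kn^{0.95})}$ proportion of its completions are $C_{2l}$-free.
\end{claim}

\begin{proof}
We can assume $k\ge1$. Some $X_j$ contains at least $k/r$ of the defects. Choose one of these and one of the probes at random. If $l=3$, their union is risky by Claim \ref{cycle}(b). If $l>3$, add a random third vertex of $X_j$ and a random pair from each remaining part. The three vertices in $X_j$ induce $P_3$, $\overline{P_3}$ or $E_3$. In the first two cases we use the $P_3$ in the probe, and in the last we use its $\overline{P_3}$ or $E_3$. So the set is risky by Claim \ref{cycle}(d). Lemma \ref{packing} applies with $N=\Omega(kn^{0.95})$.
\end{proof}

\begin{claim}\label{final}
All but a negligible family of $C_{2l}$-free graphs have a balanced partition such that:
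\begin{enumerate}
\item[(i)] $X_1$ contains $n^{0.95}/2$ disjoint probes,
\item[(ii)] there are no $n/10$ disjoint defects,
\item[(iii)] every vertex of $X_1$ has at most $2\epsilon n$ nonneighbours in $X_1$, and
\item[(iv)] for $j\ge2$, every vertex of $X_j$ has at most $2n^{0.8}$ neighbours or at most $2n^{0.8}$ nonneighbours in $X_j$.
\end{enumerate}
\end{claim}

\begin{proof}
We start from the partition of Claim \ref{key}. Recall that $\lambda n\le n^{1.5}\log n$. By Claim \ref{defect} and (D2), we can discard the graphs with $n^{0.6}$ disjoint defects. So for $j\ge2$ there is a plain set $Q_j\subseteq X_j$, determined by the interior, with $|X_j\setminus Q_j|\le2n^{0.6}$.

Say that a vertex {\em fits} $X_1$ if it has at most $\epsilon n$ nonneighbours there. For $j\ge2$, say that it {\em fits} $X_j$ if it has at most $n^{0.8}$ neighbours or at most $n^{0.8}$ nonneighbours there.

Suppose that a vertex $u$ fits no part, and fix the interior and the edges meeting $u$. Let $T$ consist of $u$, a random one of the sets $S$ from Claim \ref{key}(c), and two random neighbours and two random nonneighbours of $u$ from each $Q_j$. By Claim \ref{cycle}(b) and (c), $C_{2l}$ can be partitioned into a copy of $G[S\cup\{u\}]$ and $r-1$ plain sets. Each of these plain sets contains at most two neighbours and at most two nonneighbours of the copy of $u$. So $T$ is risky, and Lemma \ref{packing} applies with $N=\Omega(n^{1.6})$. Summing over $u$ and using (D2), we can assume that every vertex fits some part.

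Every vertex of $Q_j$ fits $X_j$. Every $u\in X_1\setminus A$ fits $X_1$, as otherwise one of the sets in Claim \ref{key}(c) would avoid $A$, contradicting Claim \ref{key}(a). So only $O(n^{0.6})$ vertices do not fit their own part. Moving each of them to a part which it fits gives the required partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a balanced partition $\X$, and consider the interiors on $\X$ which satisfy (i)--(iv). In each, choose a maximal family of disjoint obstructions in $X_1$ and a maximal family of disjoint defects. Let these have $a$ and $k$ members respectively. If $a=k=0$, then every completion is good.

We count the interiors with given $a$ and $k$. By (iii), the at most $4a$ vertices of the obstructions, and their neighbourhoods in $X_1$, can be chosen in at most $(n2^{cn/20})^{4a}\le2^{can/4}$ ways. By (iv), the $2k$ vertices of the defects, and their neighbourhoods in their own parts, can be chosen in $2^{O(kn^{0.8}\log n)}$ ways. The rest of $X_1$ is obstruction-free, and the rest of every other part is plain. So there are at most
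$$\phi(|X_1|)\,2^{can/4+O(kn^{0.8}\log n)}$$
such interiors.

The obstructions are dangerous sets, since if $l=3$ then $X_2$ is sparse by (ii). So both Claim \ref{danger} and Claim \ref{defect} apply. Taking the geometric mean of their bounds, each of these interiors has at most
$$2^{m(\X)-can/2-\Omega(kn^{0.95})}$$
$C_{2l}$-free completions. Hence the number of $C_{2l}$-free graphs which are not good, and for which $\X$ satisfies (i)--(iv), is at most
$$W(\X)\sum_{(a,k)\ne(0,0)}2^{-can/4-\Omega(kn^{0.95})}=2^{-\Omega(n^{0.95})}W(\X).$$
We sum over $\X$ using Claim \ref{overcount}, and add the negligible family of Claim \ref{final}. This shows that at most $2^{-\Omega(n^{0.95})}g$ of the $C_{2l}$-free graphs are not good. Since the $g$ good graphs are all $C_{2l}$-free, the theorem follows.
\end{proof}

\end{document}
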